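\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Sharp uniformization of Gromov hyperbolic spaces]{Busemann functions and sharp uniformization of Gromov hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhou, Ponnusamy and Rasila proved that the density $e^{-\kappa b}$, where $b$ is a Busemann function and $\kappa$ is small, deforms a proper geodesic $\delta$-hyperbolic space into an unbounded uniform space. We find the optimal constants in this theorem. Whenever $\kappa\delta\le\log2$, geodesics become uniform curves with quasiconvexity constant $e^{2\kappa\delta}$ and cone constant $2e^{\kappa\delta}-1$. Each constant is best possible for geodesics, and no other choice of curves improves both. We also extend the correspondence between Gromov hyperbolic spaces and unbounded uniform spaces to all complete hyperbolic length spaces with a marked boundary point, without properness or rough starlikeness. Every unbounded uniform space turns out to be quasisimilar to a $(1+\varepsilon)$-uniform space, although not always to a $1$-uniform one.
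\end{abstract}

\maketitle

\section{Introduction and main results}

The Euclidean ball and the Euclidean half-space are conformal deformations of the hyperbolic space $\mathbb H^n$. Bonk, Heinonen and Koskela \cite{BHK} constructed an analogue of the ball for proper geodesic Gromov hyperbolic spaces, and showed that it is a uniform space. An analogue of the half-space was found independently by Butler \cite{Bu1} and by Zhou, Ponnusamy and Rasila \cite{ZPR}. Given a Busemann function $b$ on $X$ and $\kappa>0$, one sets
\begin{equation}\label{density}
\rho_\kappa=e^{-\kappa b},\qquad d_\kappa(x,y)=\inf_\gamma\int_\gamma\rho_\kappa\,ds,\qquad X_\kappa=(X,d_\kappa),
\end{equation}
where $\gamma$ runs over the rectifiable curves from $x$ to $y$. As in \cite{ZPR}, the constant $\delta$ below always refers to the four-point condition.

\begin{thm}[{\cite{ZPR}}]\label{old1}
If $X$ is a proper geodesic $\delta$-hyperbolic space with at least two boundary points, then $X_\kappa$ is unbounded, locally compact and $A(\delta)$-uniform for $0<\kappa\le\kappa_0(\delta)$.
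\end{thm}

The proof shows that geodesics of $X$ are $20e^{20\kappa\delta}$-quasiconvex in $X_\kappa$ and satisfy the cone condition with constant $2e^{26\kappa\delta}$. It rests on the Gehring--Hayman theorem \cite[Theorem 5.1]{BHK}, which supplies the small number $\kappa_0(\delta)$. Allu and Jose \cite{AJ} extended Theorem \ref{old1} to complete length spaces, again for small $\kappa$, with a Gehring--Hayman constant of at least $18$. Butler \cite{Bu1} reached $\kappa=1$ for CAT$(-1)$ spaces, and Rogovin, Shibahara and Zhou \cite{RSZ} determined the critical exponents of the model spaces and of certain hyperbolic fillings.

Our first aim is to find the optimal constants. We call a curve \emph{$(a,c)$-uniform} if it is $a$-quasiconvex and satisfies the cone condition with constant $c$; see \eqref{unif}. Put
\[
D_\kappa(x,y)=\kappa^{-1}\big(2e^{-\kappa(x|y)_b}-e^{-\kappa b(x)}-e^{-\kappa b(y)}\big),
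\]
where $(x|y)_b=\frac12(b(x)+b(y)-d(x,y))$. When $X$ is a tree, $D_\kappa=d_\kappa$.

\begin{thm}\label{main1}
Let $X$ be a complete $\delta$-hyperbolic length space with at least two boundary points, let $b$ be a Busemann function as in \eqref{bus}, and let $\kappa>0$ satisfy $\kappa\delta\le\log2$. Then $X_\kappa$ is an unbounded uniform space, and the following hold.
\begin{enumerate}
\item $e^{-2\kappa\delta}D_\kappa\le d_\kappa\le D_\kappa$.
\item Every geodesic segment of $X$ is $(e^{2\kappa\delta},\,2e^{\kappa\delta}-1)$-uniform in $X_\kappa$.
\item If $a>e^{2\kappa\delta}$ and $c>2e^{\kappa\delta}-1$, then any two points of $X_\kappa$ are joined by an $(a,c)$-uniform arc.
\end{enumerate}
In particular, if $X$ is geodesic, then $X_\kappa$ is $A$-uniform with $A=e^{2\kappa\delta}\le4$.
\end{thm}

The constants are exact for every value of $\kappa\delta$.

\begin{thm}\label{sharp}
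Let $\kappa,\delta>0$.
\begin{enumerate}
\item Suppose that $\kappa\delta\le\log2$, $a<e^{2\kappa\delta}$ and $c<2e^{\kappa\delta}-1$. There are a proper geodesic $\delta$-hyperbolic space $X$, a Busemann function on $X$, and points $x,y$ that are not joined by any $(a,c)$-uniform curve in $X_\kappa$. Moreover, one geodesic from $x$ to $y$ is not $a$-quasiconvex in $X_\kappa$, and another violates the cone condition with constant $c$.
\item If $\kappa\delta>\log2$, then there is a proper geodesic $\delta$-hyperbolic space with a Busemann function for which $X_\kappa$ is not uniform.
\end{enumerate}
In both cases $X$ is roughly starlike with respect to the base point of the Busemann function.
\end{thm}

\begin{rem}
(a) Part (2) of Theorem \ref{sharp} is the known behaviour of the hyperbolic plane \cite{Bu1,RSZ}, combined with the fact that CAT$(-1)$ spaces are $(\log2)$-hyperbolic \cite{NS}. The same fact shows that Theorem \ref{main1} gives Butler's uniformization of CAT$(-1)$ spaces with the constant $4$.

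(b) The Busemann function used in \cite{ZPR} is the mean of an upper and a lower limit. For it we obtain the same range of $\kappa$, with the two uniformity constants multiplied by at most $e^{\kappa\delta}$. The bounded uniformization of \cite{BHK} is covered without loss. See Remark \ref{variants}.

(c) If a single constant $A$ is used for both conditions and arbitrary curves are allowed, then the two theorems place its best value in $[2e^{\kappa\delta}-1,e^{2\kappa\delta}]$. It is therefore $1+2\kappa\delta+O((\kappa\delta)^2)$. We do not determine this single constant exactly.
\end{rem}

The proof of Theorem \ref{main1} does not use the Gehring--Hayman theorem. It is a bisection argument modelled on Frink's metrization lemma \cite{Fr,Sc}, where the threshold $e^{\kappa\delta}\le2$ also occurs; see \cite{CJT} for a refinement of Frink's constant. Frink's lemma does not apply directly to lengths of curves, since $e^{-\kappa(x|y)_b}$ does not tend to zero as $y\to x$. The new ingredient is an inequality with endpoint terms which reproduces itself under bisection without loss (Lemma \ref{key}). It also yields the Gehring--Hayman theorem for general densities in the optimal range.

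\begin{cor}\label{GH}
Let $X$ be $\delta$-hyperbolic, let $\kappa>0$ with $\kappa\delta\le\log2$, and let $\rho:X\to(0,\infty)$ satisfy $\rho(p)\le e^{\kappa d(p,q)}\rho(q)$ for all $p,q$. If $\sigma$ is a geodesic and $\gamma$ is a rectifiable curve with the same endpoints, then
\[
\int_\sigma\rho\,ds\le e^{7\kappa\delta}\int_\gamma\rho\,ds.
\]
\end{cor}

Our second aim concerns the main application of Theorem \ref{old1}, which is the unbounded version of \cite[Theorem 1.1]{BHK}. A \emph{marked} hyperbolic space is a pair $(X,\xi)$ with $\xi\in\partial_\infty X$. Maps between marked spaces are required to respect the marked points.

\begin{thm}[{\cite{ZPR}}]\label{old2}
The bilipschitz classes of marked proper geodesic Gromov hyperbolic spaces, roughly starlike with respect to the marked point, are in bijection with the quasisimilarity classes of unbounded locally compact uniform spaces.
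\end{thm}

See \cite{Bu2} for related results. Without rough starlikeness, $X$ cannot be recovered from the distance to the boundary of $X_\kappa$. We therefore work with \emph{uniform pairs} $(\Omega,h)$, in which a positive $1$-Lipschitz function $h$ takes the place of the distance $d_\Omega$ to the boundary (Definition \ref{pair}). Uniformity relative to such a function, and the hyperbolicity of the associated metric, appear in the hyperbolic unfoldings of Lohkamp \cite{Lo}; see also \cite{KL}.

\begin{thm}\label{main2}
The assignment $(X,\xi)\mapsto(X_\kappa,\rho_\kappa/\kappa)$, where $b$ is based at $\xi$ and $\kappa\delta\le\log2$, induces a bijection between the bilipschitz classes of all marked complete Gromov hyperbolic length spaces and the quasisimilarity classes of all unbounded uniform pairs. It does not depend on $b$ or $\kappa$. Furthermore:
\begin{enumerate}
\item $X$ is proper if and only if the corresponding pairs are locally compact.
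\item $X$ is roughly starlike with respect to $\xi$ if and only if the corresponding class contains a uniform space $(\Omega,d_\Omega)$.
\item For each $\varepsilon>0$, every class contains a $(1+\varepsilon)$-uniform pair, and every unbounded uniform space is quasisimilar to a $(1+\varepsilon)$-uniform space. Both statements fail for $\varepsilon=0$.
\end{enumerate}
\end{thm}

By (1) and (2), this bijection restricts to that of Theorem \ref{old2}.

Section \ref{sec2} fixes the terminology, and Section \ref{sec3} collects what we need about hyperbolic spaces. Theorems \ref{main1} and \ref{sharp} and Corollary \ref{GH} are proved in Section \ref{sec4}, and Theorem \ref{main2} in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
The minimum and maximum of $s,t$ are written $s\wedge t$ and $s\vee t$, and $s_+=s\vee0$. The relation $F\asymp G$ means that $C^{-1}G\le F\le CG$, with $C$ independent of the points involved.

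\subsection{Metric geometry}
For a metric space $(\Omega,d)$ with completion $\overline\Omega$, let $\partial\Omega=\overline\Omega\setminus\Omega$ and $d_\Omega(z)=\dist(z,\partial\Omega)\in[0,\infty]$. We write $\ell(\gamma)$ for the length of a curve and $\gamma[x,z]$ for a subcurve, a point of a curve being understood together with its parameter value. A curve $\gamma$ from $x$ to $y$ is \emph{$(a,c)$-uniform} if
\begin{equation}\label{unif}
\ell(\gamma)\le a\,d(x,y),\qquad \ell(\gamma[x,z])\wedge\ell(\gamma[z,y])\le c\,d_\Omega(z)\quad(z\in\gamma).
\end{equation}
These are the \emph{quasiconvexity} and \emph{cone} conditions. An incomplete space with $d_\Omega>0$ is \emph{$A$-uniform}, $A\ge1$, if any two points are joined by an $(A,A)$-uniform curve. The uniform curves we construct in $X_\kappa$ are arcs, and our counterexamples exclude all curves.

\begin{defn}\label{pair}
Let $h:\Omega\to(0,\infty)$ be $1$-Lipschitz, and suppose that $\{h\ge t\}$ is complete for every $t>0$. We call $(\Omega,h)$ an \emph{$A$-uniform pair} if any two points are joined by a curve satisfying \eqref{unif} with $a=c=A$ and with $h$ in place of $d_\Omega$.
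\end{defn}

The completeness condition says that the continuous extension of $h$ vanishes on $\partial\Omega$. Hence $h\le d_\Omega$. Uniform spaces are the uniform pairs with $h=d_\Omega$. For an $A$-uniform pair, we define the \emph{quasihyperbolic metric} $k$ and the function $j$ by
\[
k(x,y)=\inf_\gamma\int_\gamma\frac{ds}h,\qquad j(x,y)=\log\Big(1+\frac{d(x,y)}{h(x)\wedge h(y)}\Big).
\]
As in \cite[Chapter 2]{BHK},
\begin{equation}\label{jk}
\Big|\log\frac{h(x)}{h(y)}\Big|\le j(x,y)\le k(x,y)\le6A^2j(x,y).
\end{equation}
Indeed, the first two inequalities hold because $h$ is $1$-Lipschitz. At arclength $s$ from $x$ on the first half of a uniform curve, we have
\[
h\ge(s/A)\vee(h(x)-s)\ge\frac{h(x)+s}{2A+1}.
\]
Integrating this bound and its analogue on the second half gives the third inequality. By \eqref{jk}, $(\Omega,k)$ is a complete length space with the same topology as $(\Omega,d)$.

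\subsection{Quasi-isometric and quasisimilarity maps}
For a map $f:(\Omega,d)\to(\Omega',d')$ we write $x'=f(x)$. The map is \emph{quasi-isometric} if
\[
\lambda^{-1}d(x,y)-C\le d'(x',y')\le\lambda d(x,y)+C
\]
for some $\lambda\ge1$ and $C\ge0$, and \emph{bilipschitz} if it is a bijection and one can take $C=0$. A homeomorphism is \emph{quasisymmetric} if $d'(x',y')/d'(x',z')\le\eta(d(x,y)/d(x,z))$ for $x\ne z$, where $\eta$ is a fixed homeomorphism of $[0,\infty)$. Such a map has a quasisymmetric inverse, preserves boundedness, and extends to a quasisymmetric map of the completions \cite{TV}.

\begin{defn}
A \emph{quasisimilarity} between uniform pairs $(\Omega,h)$ and $(\Omega',h')$ is a quasisymmetric homeomorphism such that, for some $\tau\in(0,1)$,
\begin{equation}\label{QS2}
\frac{d'(y',z')}{h'(x')}\asymp\frac{d(y,z)}{h(x)}\qquad\text{for all }x\in\Omega\text{ and }y,z\in B(x,\tau h(x)).
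\end{equation}
\end{defn}

For uniform spaces, \cite{BHK,ZPR} require instead that $d'(y',z')\asymp c_xd(y,z)$ on these balls for some $c_x>0$. This is the same notion. To see this, choose $y$ with $d(x,y)=\tau d_\Omega(x)/2$. Quasisymmetry, applied to $x$, $y$ and points of $\partial\Omega$, gives $d_{\Omega'}(x')\asymp d'(x',y')\asymp c_xd_\Omega(x)$.

\subsection{PQ-isometric maps}
Set
\[
\langle x,y,z,w\rangle=\tfrac12\big(d(x,z)+d(y,w)-d(x,y)-d(z,w)\big).
\]
Following \cite[Chapter 4]{BuSc}, we call $f$ \emph{strongly PQ-isometric} if there is a function $\theta(t)=(\lambda t)\vee(t/\lambda)+C$ with
\[
-\theta(-\langle x,y,z,w\rangle)\le\langle x',y',z',w'\rangle\le\theta(\langle x,y,z,w\rangle)
\]
for all quadruples. Compositions and inverses of strongly PQ-isometric bijections are again strongly PQ-isometric.

\section{Gromov hyperbolic spaces}\label{sec3}

\subsection{Gromov hyperbolicity}
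Write $(x|y)_o=\langle x,y,o,o\rangle$. A metric space is \emph{$\delta$-hyperbolic} if $(x|y)_o\ge(x|z)_o\wedge(z|y)_o-\delta$ for all $x,y,z,o$. Equivalently, the two largest of the sums
\[
d(x,y)+d(z,o),\qquad d(x,z)+d(y,o),\qquad d(x,o)+d(y,z)
\]
always differ by at most $2\delta$. The boundary $\partial_\infty X$ consists of the \emph{Gromov sequences}, those with $(x_n|x_m)_o\to\infty$, modulo the relation $(x_n|y_n)_o\to\infty$. A Gromov sequence is equivalent to its subsequences. Products involving boundary points are defined as the infimum of the lower limits over all representing sequences. We refer to \cite{BuSc,Va} for these notions.

A strongly PQ-isometric bijection distorts Gromov products at most linearly, up to an additive constant, so it induces a bijection of the boundaries. The next lemma combines three standard results.

\begin{lem}\label{PQ}
Let $f$ be a quasi-isometric map from a length space $X$ into a Gromov hyperbolic metric space $Y$. Then $X$ is Gromov hyperbolic and $f$ is strongly PQ-isometric.
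\end{lem}

\begin{proof}
For geodesic $X$ and $Y$, the two assertions are \cite[Theorem III.H.1.9]{BrHa} and \cite[Theorem 4.4.1]{BuSc}. In general, $Y$ embeds isometrically in a geodesic hyperbolic space \cite[Theorem 4.1]{BS}. We may replace $X$ by the graph with vertex set $X$ in which points at distance at most $1$ are joined by a unit edge, since the graph metric on $X$ lies between $d$ and $d+1$.
\end{proof}

\subsection{Busemann functions}
Let $X$ be $\delta$-hyperbolic, $o\in X$ and $\{z_n\}\in\xi\in\partial_\infty X$. The associated \emph{Busemann function} based at $\xi$ is
\begin{equation}\label{bus}
b(x)=\limsup_{n\to\infty}\big(d(x,z_n)-d(o,z_n)\big)=d(x,o)-2\liminf_{n\to\infty}(x|z_n)_o.
\end{equation}
This includes the classical Busemann function of a geodesic ray.

We call a real function $b$ on a metric space \emph{$\delta$-admissible} if it is $1$-Lipschitz and
\begin{equation}\label{adm}
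(x|y)_b\ge(x|z)_b\wedge(z|y)_b-\delta\qquad\text{for all }x,y,z.
\end{equation}

\begin{lem}\label{admissible}
On a $\delta$-hyperbolic space, the functions $d(o,\cdot)$, the functions \eqref{bus}, and the supremum $b^+$ of the functions \eqref{bus} over all $\{z_n\}\in\xi$ are $\delta$-admissible.
\end{lem}

\begin{proof}
For $d(o,\cdot)$ this is the definition of hyperbolicity. Condition \eqref{adm} can be written as
\[
b(z)+d(x,y)\le\big(b(x)+d(y,z)\big)\vee\big(b(y)+d(x,z)\big)+2\delta.
\]
Like the Lipschitz condition, it is preserved by adding constants and by taking finite-valued suprema and upper limits.
\end{proof}

\subsection{Rough starlikeness}
We call $X$ \emph{roughly starlike} with respect to $\xi\in\partial_\infty X$ if there is $H$ such that each $x\in X$ satisfies $(\xi|\zeta)_x\le H$ for some $\zeta\in\partial_\infty X$. In a proper geodesic hyperbolic space, $(\xi|\zeta)_x$ differs by a bounded amount from the distance between $x$ and a geodesic line from $\xi$ to $\zeta$; see \cite[Section 6]{Va}. So for such spaces this is the notion used in \cite{ZPR}. The property is invariant under strongly PQ-isometric bijections.

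\section{Uniformization of Gromov hyperbolic spaces}\label{sec4}

Let $b$ be a $\delta$-admissible function on a metric space $X$, and let $K=e^{\kappa\delta}\le2$. We abbreviate
\[
\rho=e^{-\kappa b},\qquad L(\gamma)=\kappa\int_\gamma\rho\,ds,\qquad r(x,y)=e^{-\kappa(x|y)_b}.
\]
Thus $r(x,y)=\sqrt{\rho(x)\rho(y)}\,e^{\kappa d(x,y)/2}$. The Lipschitz condition, the triangle inequality and \eqref{adm} give, respectively,
\begin{gather}
\rho(x)\vee\rho(y)\le r(x,y)\le\rho(x)e^{\kappa d(x,y)},\label{r1}\\
r(x,y)\rho(z)\le r(x,z)r(z,y),\label{r2}\\
r(x,y)\le K\big(r(x,z)\vee r(z,y)\big).\label{r3}
\end{gather}
In the next three lemmas, $\gamma$ is a rectifiable curve from $x$ to $y$, and
\[
u=\rho(x),\qquad v=\rho(y),\qquad r=r(x,y).
\]
Note that $\kappa D_\kappa(x,y)=2r-u-v$.

\begin{lem}\label{basic}
If $\ell(\gamma)=d(x,y)+\eta$, then
\[
u+v-\frac{2uv}r\le L(\gamma)\le2e^{\kappa\eta/2}r-u-v.
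\]
\end{lem}

\begin{proof}
Parametrize $\gamma$ by arclength on $[0,l]$. As $b$ is $1$-Lipschitz,
\[
ue^{-\kappa s}\vee ve^{-\kappa(l-s)}\le\rho(\gamma(s))\le ue^{\kappa s}\wedge ve^{\kappa(l-s)}.
\]
On each side, the two exponentials agree at a point of $[0,l]$. Integration gives
\[
u+v-2\sqrt{uv}\,e^{-\kappa l/2}\le L(\gamma)\le2\sqrt{uv}\,e^{\kappa l/2}-u-v,
\]
and the lemma follows since $l=d(x,y)+\eta$ with $\eta\ge0$.
\end{proof}

The lower bound is too weak when $r$ is much larger than $u$ and $v$. The following estimate takes over at $r=K(u\vee v)$, where the two bounds coincide.

\begin{lem}\label{key}
Suppose that $\delta>0$ and $r\ge K(u\vee v)$. Then
\begin{equation}\label{bell}
L(\gamma)\ge\frac{2r}{K^2}-\Big(\frac2K-1\Big)(u+v).
\end{equation}
\end{lem}

\begin{proof}
We prove the assertion for all curves of length less than $n\delta$ by induction on $n$, the case $n=0$ being vacuous. Let $\ell(\gamma)<n\delta$. The assertion is unchanged when $\rho$ is multiplied by a constant, so we may assume that $r=K^2$. Then $u,v\le K$.

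By \eqref{r1}, the continuous function $r(x,\cdot)-r(\cdot,y)$ is nonpositive at $x$ and nonnegative at $y$. Choose $z\in\gamma$ at which it vanishes, and put
\[
s=r(x,z)=r(z,y),\qquad w=\rho(z).
\]
From \eqref{r3} and \eqref{r2} we get $s\ge K$ and $s\ge K\sqrt w$. We claim that
\begin{equation}\label{half}
E:=L(\gamma[x,z])-\Big(1+u-\frac{2u}K\Big)\ge0.
\end{equation}

\emph{Case 1.} Suppose that $w\ge1$. Lemma \ref{basic} and $s\ge K\sqrt w$ give $L(\gamma[x,z])\ge u+w-2u\sqrt w/K$. Since $u\le K$, it follows that
\[
E\ge(\sqrt w-1)\Big(\sqrt w+1-\frac{2u}K\Big)\ge0.
\]

\emph{Case 2.} Suppose that $w<1\le u$. Lemma \ref{basic} and $s\ge K$ give $L(\gamma[x,z])\ge u+w-2uw/K$. Since $K\le2$, it follows that
\[
E\ge(1-w)\Big(\frac{2u}K-1\Big)\ge0.
\]

\emph{Case 3.} Suppose that $u,w<1$. By \eqref{r1} we have $e^{\kappa d(z,y)}\ge s/w>K$, so $d(z,y)>\delta$ and $\ell(\gamma[x,z])<(n-1)\delta$. Also $s\ge K(u\vee w)$. The induction hypothesis and $2/K-1\ge0$ yield
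\[
L(\gamma[x,z])\ge\frac2K-\Big(\frac2K-1\Big)(u+1)=1+u-\frac{2u}K.
\]

This proves \eqref{half}. By symmetry, $L(\gamma[z,y])\ge1+v-2v/K$. The sum of the two estimates is \eqref{bell}.
\end{proof}

\begin{lem}\label{lower}
In all cases, $2r-u-v\le K^2L(\gamma)$.
\end{lem}

\begin{proof}
We may assume that $\delta>0$, since the case $\delta=0$ follows in the limit, and that $u\le v$. If $r\ge Kv$, we multiply \eqref{bell} by $K^2$ and use $2K-K^2\le1$. Otherwise $q=r/v\in[1,K]$, and Lemma \ref{basic} gives
\[
(2q-1)L(\gamma)\ge(2q-1)\Big(u+v-\frac{2u}q\Big)=2r-u-v+\frac{2u(q-1)^2}q.
\]
It remains to note that $2q-1\le2K-1\le K^2$.
\end{proof}

\begin{lem}\label{deform}
Let $X$ be a complete length space, let $b$ be $\delta$-admissible with $\kappa\delta\le\log2$, and put $h=\rho/\kappa$. Then the identity $X\to X_\kappa$ is a homeomorphism, the length element of $X_\kappa$ is $\rho\,ds$, and $(X_\kappa,h)$ is a uniform pair. Assertions \textup{(1)--(3)} of Theorem \ref{main1} hold, even with $h$ in place of the distance to the boundary.
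\end{lem}

\begin{proof}
Assertion (1) follows from Lemma \ref{lower} and from the upper bound of Lemma \ref{basic} as $\eta\to0$. Lemma \ref{basic} also shows that $\kappa d_\kappa(x,y)\ge|u-v|$, so $h$ is $1$-Lipschitz on $X_\kappa$, and that
\[
2\sqrt{uv}\,\big(1-e^{-\kappa d(x,y)/2}\big)\le\kappa d_\kappa(x,y)\le2\sqrt{uv}\,\big(e^{\kappa d(x,y)/2}-1\big).
\]
These bounds give the statements on the topology and the length element. They also show that a $d_\kappa$-Cauchy sequence in $\{h\ge t\}$ is $d$-Cauchy, so this set is $d_\kappa$-complete.

Now let $x\ne y$, and let $\gamma$ be an arc from $x$ to $y$ of length $d(x,y)+\eta$. By Lemma \ref{basic} and (1),
\begin{equation}\label{qc}
L(\gamma)\le K^2\kappa d_\kappa(x,y)+2r(e^{\kappa\eta/2}-1).
\end{equation}
For $z\in\gamma$ we have $d(x,z)+d(z,y)\le d(x,y)+\eta$, that is,
\[
r(x,z)r(z,y)\le e^{\kappa\eta/2}r(x,y)\rho(z).
\]
Together with \eqref{r3}, this gives $r(x,z)\wedge r(z,y)\le Ke^{\kappa\eta/2}\rho(z)$. The length of a subarc exceeds the distance between its endpoints by at most $\eta$. Hence Lemma \ref{basic} yields
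\begin{equation}\label{cone}
L(\gamma[x,z])\wedge L(\gamma[z,y])\le(2Ke^{\kappa\eta}-1)\rho(z).
\end{equation}
Taking $\eta=0$ in \eqref{qc} and \eqref{cone} proves (2), and taking $\eta$ small proves (3).
\end{proof}

\subsection{Proof of Theorem \ref{main1}}\label{proof1}
In view of Lemmas \ref{admissible} and \ref{deform}, we only have to show that $X_\kappa$ is unbounded and incomplete. Put $g(x)=\liminf_n(x|z_n)_o$. By \eqref{bus},
\[
(x|y)_b=(x|y)_o-g(x)-g(y).
\]
Thus $(o|z_n)_b=-g(z_n)\to-\infty$. Since $\kappa D_\kappa(o,z_n)\ge r(o,z_n)-\rho(o)$, we obtain
\begin{equation}\label{escape}
d_\kappa(o,z_n)\to\infty.
\end{equation}
This did not use a second boundary point. If $\{y_n\}\in\zeta\ne\xi$, then $g(y_n)$ is bounded, so $r(y_n,y_m)\to0$. Hence $\{y_n\}$ is $d_\kappa$-Cauchy and $\rho(y_n)\to0$, so the sequence has no limit in $X_\kappa$. \qed

\begin{rem}\label{variants}
Lemma \ref{deform} applies to $b=d(o,\cdot)$, which is the deformation of \cite{BHK}, and to $b^+$. The function used in \cite{ZPR} is $b_{\xi,o}(x)=(\xi|o)_x-(\xi|x)_o$. It equals $(b^++b^-)/2$, where $b^-(x)$ is the infimum of $\liminf_n(d(x,z_n)-d(o,z_n))$ over $\{z_n\}\in\xi$. Every such sequence satisfies $\limsup_n(x|z_n)_o\le(x|\xi)_o+\delta$ by \cite[Lemma 5.11]{Va}, and so $b^+-\delta\le b_{\xi,o}\le b^+$. Passing from $b^+$ to $b_{\xi,o}$ therefore multiplies lengths and distances by factors in $[1,K]$, and the uniformity constants by at most $K$.
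\end{rem}

\subsection{Proof of Theorem \ref{sharp}}
For part (1), we join two ladders at a right angle. Let $0<\varepsilon<\delta/2$, $\omega=\delta-2\varepsilon$ and $N=\{0\}\cup\{\omega+n\varepsilon:n=0,1,\dots\}$. The plane segments $\{p\}\times[0,\omega]$ and $[0,\omega]\times\{q\}$ with $p,q\in N$ will be called \emph{rungs}, and their endpoints \emph{vertices}. Let $V$ be the union of the rungs, and let
\[
G=V\cup\big([0,\infty)\times\{0,\omega\}\big)\cup\big(\{0,\omega\}\times[0,\infty)\big)
\]
with its length metric $d$. The space $X$ is obtained by attaching a ray to each vertex of $G$. It is proper and geodesic.

\medskip
\emph{Claim.} $X$ is $\delta$-hyperbolic.

Let $\Theta$ be the graph with two vertices $P_0,P_1$ joined by countably many edges of length $\omega$. Its diameter is $\omega$. Define $\pi_1:G\to\Theta$ by sending the points $(p,q)$ with $p=0$ to $P_0$, those with $p\ge\omega$ to $P_1$, and the horizontal rungs isometrically onto distinct edges. Define $\pi_2$ in the same way with the coordinates exchanged. Put $\tau(p,q)=(p-\omega)_+-(q-\omega)_+$ and
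\[
d_0(x,y)=|\tau(x)-\tau(y)|+d_\Theta(\pi_1x,\pi_1y)+d_\Theta(\pi_2x,\pi_2y).
\]
We have $d=d_0$ on $V$. Indeed, for two vertices, or two points of one rung, both equal the $\ell^1$-distance in the plane. If $x$ is interior to a rung with ends $v_0,v_1$ and $y$ is not interior to that rung, then $d(x,y)=\min_i(|x-v_i|+d(v_i,y))$, and the same formula holds for $d_0$.

Take $x_1,\dots,x_4\in V$, ordered so that the numbers $\tau_i=\tau(x_i)$ are nondecreasing. Let $S_1,S_2,S_3$ be the distance sums for the pairings $12|34$, $13|24$, $14|23$. The first term of $d_0$ contributes the same amount to $S_2$ and $S_3$, and $2(\tau_3-\tau_2)$ less to $S_1$.

If $\tau_3>0$, then $\pi_1x_3=\pi_1x_4$, so the second term also contributes equally to $S_2$ and $S_3$, and no more to $S_1$. The third term contributes between $0$ and $2\omega$ to each sum. Hence the two largest sums differ by at most $2\omega$. The case $\tau_2<0$ is symmetric.

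In the remaining case $\tau_2=\tau_3=0$, and the first term contributes equally to all three sums. The other two terms form a pseudometric bounded by $2\omega$. Each of its three sums is at most $4\omega$ and, by the triangle inequality, at most the total of the other two. So the two largest again differ by at most $2\omega$.

Thus $V$ is $\omega$-hyperbolic. Every point of $G$ is within $\varepsilon/2$ of $V$, so $G$ is $(\omega+2\varepsilon)$-hyperbolic. Finally, consider four distinct points of $X$. Sliding the outermost of them on an attached ray towards $G$ changes the three sums equally, until it reaches $G$ or another of the points. The four-point condition is trivial when two points coincide, and the claim follows.

\medskip
Let $o=(0,0)$, and let $\xi$ be the end of the ray attached at $o$. Off this ray, $b=d(o,\cdot)$, and in particular $b(p,q)=p+q$. The coordinate half-axes and the attached rays lie on geodesic lines issuing from $\xi$, so $X$ is roughly starlike. The ray attached at a vertex $z\ne o$ shows that
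\begin{equation}\label{hair}
d_{X_\kappa}(z)\le\rho(z)/\kappa.
\end{equation}

Take a large $T\in N$, and put $s=e^{-\kappa T}$ and $K_0=e^{\kappa\omega}$. Let $x$ and $y$ lie on the rays attached at $(T,0)$ and $(0,T)$, at distance $T$ from $G$. Then $\rho(x)=\rho(y)=s^2$. One geodesic from $x$ to $y$ passes through $o$. Another avoids $o$ and passes through $(T,\omega)$, $(\omega,\omega)$ and $(\omega,T)$. The latter shows that
\[
\kappa d_\kappa(x,y)\le2K_0^{-2}+4s.
\]
Let $\gamma$ be any rectifiable curve from $x$ to $y$. We use repeatedly that $L$ dominates the variation of $\rho$.

\emph{Case 1.} Suppose that $o\in\gamma$. Then $L(\gamma)\ge2(1-s^2)$, so the quasiconvexity constant of $\gamma$ is at least
\[
a_0=\frac{1-s^2}{K_0^{-2}+2s}.
\]

\emph{Case 2.} Suppose that $o\notin\gamma$. Then $\gamma$ meets the set $I=\{(p,q)\in G:p,q\ge\omega\}$. Let $z_1$ and $z_2$ be its first and last points in $I$. We have $z_1=(p,\omega)$ with $p\in N$, and $\gamma[x,z_1]$ passes through both $(T,0)$ and $(p,0)$. The maximum $m$ of $\rho$ on this subcurve therefore satisfies $m\ge s$ and $m\ge K_0\rho(z_1)$. Hence
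\[
L(\gamma[x,z_1])\ge2m-s^2-\rho(z_1)\ge c_0\rho(z_1),\qquad c_0=(2-s)K_0-1.
\]
Likewise $L(\gamma[z_2,y])\ge c_0\rho(z_2)$. By symmetry we may assume that $\rho(z_1)\le\rho(z_2)$, and then also $L(\gamma[z_1,y])\ge c_0\rho(z_1)$. By \eqref{hair}, the cone constant of $\gamma$ is at least $c_0$.

As $\varepsilon\to0$ and $T\to\infty$, we have $a_0\to e^{2\kappa\delta}$ and $c_0\to2e^{\kappa\delta}-1$. Each of the two cases contains a geodesic, so (1) is proved.

For (2), we may rescale so that $\delta=\log2$ and $\kappa>1$. The hyperbolic half-plane $\{(p,q):q>0\}$ is $(\log2)$-hyperbolic \cite{NS}. For $b=-\log q$, the deformed length element is $q^{\kappa-1}$ times the Euclidean one, and $d_{X_\kappa}(p,q)\le q^\kappa/\kappa$. Curves running close to $q=0$ show that the $d_\kappa$-distance from $(0,1)$ to $(n,1)$ is at most $2/\kappa$. On an $(A,A)$-uniform curve between these points, the cone condition gives $1-q^\kappa\le Aq^\kappa$, and hence $q^{\kappa-1}\ge1/(A+1)$. Its length is then at least $n/(A+1)$, which exceeds $2A/\kappa$ for large $n$. \qed

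\subsection{Proof of Corollary \ref{GH}}
We may assume that $\delta>0$. Let $\sigma:[0,l]\to X$ run from $x$ to $y$. If $l\le\delta$, it suffices to compare
\[
\kappa\int_\sigma\rho\,ds\le\rho(x)(e^{\kappa l}-1)\quad\text{with}\quad\kappa\int_\gamma\rho\,ds\ge\rho(x)(1-e^{-\kappa l}).
\]
Otherwise write $l=n\tau$ with $n$ an integer and $\delta<\tau\le2\delta$. Put $t(p)=(p|y)_x$ and $m(p)=(x|y)_p$, so that $d(x,p)=t(p)+m(p)$ and $d(y,p)=l-t(p)+m(p)$. Cut $\gamma$ at successive points where $t=0,\tau,\dots,n\tau$. Let $\gamma[p,q]$ be one of the pieces, and let $z=\sigma(t(q))$.

The four-point condition for $x,y,z,p$ and for $x,y,z,q$ gives
\[
d(p,z)\le m(p)+\tau+2\delta,\qquad d(q,z)\le m(q)+2\delta.
\]
The sum $d(x,q)+d(y,p)$ exceeds $d(x,p)+d(y,q)$ by $2\tau>2\delta$. Hence the condition for $x,y,p,q$ gives $d(p,q)\ge m(p)+m(q)+\tau-2\delta$. It follows that $(p|q)_z\le3\delta$.

We apply Lemma \ref{lower} with $b=d(z,\cdot)$. The numbers $\alpha=b(p)-(p|q)_z$ and $\beta=b(q)-(p|q)_z$ are nonnegative, and $\alpha+\beta=d(p,q)\ge\tau$ because $t$ is $1$-Lipschitz. Since $\rho\ge\rho(z)e^{-\kappa b}$, we get
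\[
\kappa\int_{\gamma[p,q]}\rho\,ds\ge\frac{\rho(z)}{K^5}\big(2-e^{-\kappa\alpha}-e^{-\kappa\beta}\big)\ge\frac{\rho(z)}{K^5}(1-e^{-\kappa\tau}).
\]
The corresponding quantity for $\sigma|_{[t(p),t(q)]}$ is at most $\rho(z)(e^{\kappa\tau}-1)$. The ratio of the two is thus at most $K^5e^{\kappa\tau}\le K^7$, and we sum over the pieces. \qed

\section{Uniformization and quasihyperbolization}\label{sec5}

\textbf{Outline of the proof of Theorem \ref{main2}.} We shall establish four assertions, in which all uniform pairs are unbounded.
\begin{enumerate}[(S-1)]
\item For a uniform pair $(\Omega,h)$, the space $(\Omega,k)$ is Gromov hyperbolic, and the sequences with $d(o,x_n)\to\infty$ constitute one point $\infty$ of its boundary. It is roughly starlike with respect to $\infty$ if and only if $h\asymp d_\Omega$.
\item A bijection between uniform pairs is a quasisimilarity if and only if it is bilipschitz in the quasihyperbolic metrics and sends $\infty$ to $\infty$.
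\item For a marked complete $\delta$-hyperbolic length space $(X,\xi)$ and $\kappa\delta\le\log2$, the pair $(X_\kappa,\rho_\kappa/\kappa)$ is unbounded and uniform, with $k=\kappa d$ and $\infty=\xi$.
\item Some locally compact uniform space is not quasisimilar to any $1$-uniform pair.
\end{enumerate}

By (S-1) and (S-2), the assignment $(\Omega,h)\mapsto((\Omega,k),\infty)$ is well defined and injective on classes. By (S-3) it is surjective, and its inverse is the assignment in Theorem \ref{main2}, for any choice of $b$ and $\kappa$.

Part (1) of the theorem is then the Hopf--Rinow theorem. Part (2) follows from (S-1) and Lemma \ref{PQ}, because the identity $(\Omega,h)\to(\Omega,d_\Omega)$ is a quasisimilarity when $h\asymp d_\Omega$. For part (3), Lemma \ref{deform} shows that $(X_\kappa,\rho_\kappa/\kappa)$ is $(1+\varepsilon)$-uniform when $\kappa$ is small. If the class contains a uniform space, then $\rho_\kappa/\kappa\asymp d_{X_\kappa}$ by (S-1), and we may replace $\rho_\kappa/\kappa$ by the larger function $d_{X_\kappa}$. The last statement of (3) follows from (S-4).

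\subsection{An auxiliary metric}
For a uniform pair $(\Omega,h)$, put
\[
R(x,y)=\frac{d(x,y)+h(x)+h(y)}2,\qquad\mu(x,y)=2\log\frac{R(x,y)}{\sqrt{h(x)h(y)}}.
\]
The metric $\mu$ is due to Nikolov and Andreev \cite{NA}, and its hyperbolicity in this generality to Mocanu \cite{Mo}. For the use of such metrics in the study of uniform spaces, see \cite{Zh} and its references. We include the short proofs. Note that $R(x,y)\ge h(x)\vee h(y)$, that
\begin{equation}\label{R}
\tfrac12\big(d(x,y)+h(x)\big)\le R(x,y)\le d(x,y)+h(x),
\end{equation}
and that cross-differences for $\mu$ are given by
\begin{equation}\label{cross}
\langle x,y,z,w\rangle_\mu=\log\frac{R(x,z)R(y,w)}{R(x,y)R(z,w)}.
\end{equation}

\begin{lem}\label{mu}
The function $\mu$ is a metric. The spaces $(\Omega,\mu)$ and $(\Omega,k)$ are Gromov hyperbolic, and the identity between them is strongly PQ-isometric.
\end{lem}

\begin{proof}
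We have
\[
R(x,y)\le R(x,z)+R(z,y)-h(z)\le R(x,z)R(z,y)/h(z),
\]
so $\mu$ satisfies the triangle inequality. Clearly it vanishes only on the diagonal. Given four points, suppose by symmetry that $R(x,z)$ is the least of $R(x,z),R(x,w),R(y,z),R(y,w)$. Then $R(x,y)\le2R(y,z)$ and $R(z,w)\le2R(x,w)$. Thus
\[
\mu(x,y)+\mu(z,w)\le\mu(y,z)+\mu(x,w)+2\log4,
\]
and $\mu$ is $(\log4)$-hyperbolic. By \eqref{R}, applied at the point with the smaller value of $h$, we have $j-\log2\le\mu\le2j$. Now \eqref{jk} and Lemma \ref{PQ} finish the proof.
\end{proof}

\subsection{Proof of (S-1)}
By Lemma \ref{mu} we may work with $\mu$, for which
\[
(x|y)_o=\log\frac{R(x,o)R(y,o)}{R(x,y)h(o)}\ge\log\frac{R(x,o)\wedge R(y,o)}{2h(o)}.
\]
Hence the sequences with $d(o,x_n)\to\infty$ are mutually equivalent Gromov sequences. If $\{x_n\}$ is one of them and $\{y_n\}$ is $d$-bounded, then $R(x_n,o)/R(x_n,y_n)\to1$, so $(x_n|y_n)_o$ is bounded. Passing to subsequences, we see that the former sequences make up a whole class $\infty$, and that all other Gromov sequences are $d$-bounded.

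A $d$-bounded sequence is a Gromov sequence exactly when $R(y_n,y_m)\to0$, that is, when it converges to a point $p\in\partial\Omega$. Two such sequences are equivalent exactly when their limits agree. For $x\in\Omega$ we obtain
\[
(\infty|p)_x=\log\frac{d(x,p)+h(x)}{2h(x)}.
\]
Rough starlikeness is therefore equivalent to $d_\Omega\le Ch$ for some $C$, while $h\le d_\Omega$ always holds. \qed

\subsection{Proof of (S-2)}
Let $f$ be a quasisimilarity. By \eqref{QS2} and \eqref{jk}, the pointwise Lipschitz constants of $f$ and $f^{-1}$ in the quasihyperbolic metrics are uniformly bounded. These are length metrics, so $f$ is bilipschitz. Since $f$ and $f^{-1}$ preserve boundedness, $f$ sends $\infty$ to $\infty$.

Conversely, suppose that $f$ is bilipschitz in the quasihyperbolic metrics and sends $\infty$ to $\infty$. By \eqref{jk}, $f$ is a homeomorphism and $j'(x',y')\asymp j(x,y)$. If $y,z\in B(x,h(x)/2)$, then $j\le\log3$ on $\{x,y,z\}$, so $j'$ is uniformly bounded on the image of this set. Hence $h'(y')\asymp h'(z')\asymp h'(x')$, and
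\[
\frac{d'(y',z')}{h'(x')}\asymp j'(y',z')\asymp j(y,z)\asymp\frac{d(y,z)}{h(x)}.
\]
This is \eqref{QS2}.

To prove quasisymmetry, let $y,z\ne x$ and write
\[
t=\frac{d(x,y)}{d(x,z)}=PQ,\qquad\text{where }P=\frac{d(x,y)+h(x)}{d(x,z)+h(x)}.
\]
Both $P$ and $Q$ lie between $1$ and $t$. Let $t',P',Q'$ be the same quantities for the image points. Since
\[
\frac{d(x,y)}{d(x,y)+h(x)}\asymp1-e^{-j(x,y)}\asymp1\wedge j(x,y),
\]
we have $Q'\asymp Q$. By Lemmas \ref{PQ} and \ref{mu}, the map $f:(\Omega,\mu)\to(\Omega',\mu')$ is strongly PQ-isometric. Apply this to $\langle x,z,y,w_n\rangle_\mu$, where $\{w_n\}\in\infty$ and hence $\{w_n'\}\in\infty$. In the limit, \eqref{cross} and \eqref{R} give $P'\le C(P^\lambda\vee P^{1/\lambda})$ with $\lambda\ge1$. Consequently
\[
t'=P'Q'\le C'(P^\lambda\vee P^{1/\lambda})Q\le C'(t^\lambda\vee t^{1/\lambda}),
\]
so $f$ is quasisymmetric. \qed

\subsection{Proof of (S-3)}
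By Lemma \ref{deform}, the pair is uniform and its quasihyperbolic length element is $\rho_\kappa\,ds/(\rho_\kappa/\kappa)=\kappa\,ds$. Thus $k=\kappa d$. By \eqref{escape}, the pair is unbounded and $\infty=\xi$. \qed

\subsection{Proof of (S-4)}
Let $\Omega_0$ be the union of the boundaries of the squares
\[
[m2^n,(m+1)2^n]\times[2^n,2^{n+1}],\qquad m,n\in\mathbb Z,
\]
with the Euclidean metric. It is a countable locally finite graph, and $\partial\Omega_0$ is the horizontal axis. It is also uniform. Two points whose distance is small compared with their heights lie on one edge or on adjacent edges. Any other two points are joined by climbing from both, one row at a time, to a horizontal line whose height is comparable to their distance.

Suppose that a $1$-uniform pair $(\Omega,h)$ is quasisimilar to $\Omega_0$. Then $\Omega$ is homeomorphic to this graph, and $\partial\Omega$ is homeomorphic to $\mathbb R$. Let $p,q\in\partial\Omega$ be distinct, put $T=d(p,q)/2$, and take $x_n\to p$ and $y_n\to q$ in $\Omega$. A $1$-uniform curve from $x_n$ to $y_n$ is a geodesic $\gamma_n:[-T_n,T_n]\to\Omega$, where $T_n\to T$, and
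\[
T_n-|t|\le h(\gamma_n(t))\le T_n-|t|+\big(h(x_n)\vee h(y_n)\big).
\]
Bounded sets on which $h$ is bounded away from zero are $k$-bounded by \eqref{jk}. They are thus relatively compact, since $(\Omega,k)$ is proper. By the Arzel\`a--Ascoli theorem, a subsequence of $\{\gamma_n\}$ converges to a geodesic $\gamma:(-T,T)\to\Omega$ with $h(\gamma(t))=T-|t|$.

If $\gamma(0)$ is not a vertex, then $\gamma$ covers a neighbourhood of $\gamma(0)$, so $h$ has a strict local maximum there. There are countably many vertices, and a function on a separable metric space has at most countably many strict local maxima. Hence $d(p,q)=2h(\gamma(0))$ takes only countably many values. This contradicts the connectedness of $\partial\Omega$.

This proves (S-4), and with it Theorem \ref{main2}. \qed

\end{document}
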